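\documentclass[12pt]{amsart}
\usepackage{a4wide}

\def\Z{\mathbf Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\burau}{\operatorname{Burau}}

\begin{document}

\title
  [A short proof that $\ker\burau(4)\otimes\Z_p$ is all pseudo-Anosov]
  {A short proof that the kernel of {\boldmath $\burau(4)\otimes\Z_p$}
   is all pseudo-Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
The Brunnian mapping classes of a sphere with five or more punctures form a
normal subgroup in which every element but the identity is pseudo-Anosov, as
Whittlesey~\cite{Wh} discovered. Lee and Song~\cite{LS} found the same property
in the kernel of $\burau(4)\otimes\Z_p$, the reduction modulo $p$ of the reduced
Burau representation of the braid group $B_4$. This kernel is known to be
non-trivial for $p=2,3$ by Cooper and Long~\cite{CL1,CL2}, and for $p=5$ by
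Gibson, Williamson and Yacobi~\cite{GWY}. The recent preprint of Bharathram,
Birman and Brendle~\cite{BBB} on the faithfulness of $\burau(4)$ over $\Z$
therefore does not supersede the theorem of Lee and Song.

This note gives a short proof of that theorem, for every integer $p\ge2$.
The original proof, which is the only one we know of, has three parts.
Periodic braids are identified with rotations. Braids preserving a curve around
three punctures are handled by proving that $\burau(3)\otimes\Z_p$ is faithful,
using the conjugacy classification of 3-braids. Braids preserving a curve around
two punctures are put into a normal form, and after two exceptional cases they
are followed through an automaton with six arrows acting on triples of
polynomials.

We replace the three parts by one. For either kind of curve, a pure braid
preserving it is, up to commuting twists, an alternating word in powers of
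$\sigma_3$ and a single braid $s$. The Burau matrices of these words are block
triangular, and the $2\times2$ blocks for the two curves differ only in one
exponent of $t$. On this block, $s$ and the non-zero powers of $\sigma_3$ play
ping-pong according to which of the two coordinates has the larger degree.
The whole verification consists of two inequalities.

The reduction to two standard curves and the idea of playing ping-pong with
degrees come from~\cite{LS}. So do the matrix of the braid $s_2$ below, called
$yx$ there, and the use of its square as a central element. Working modulo
the center in order to reach a free product of cyclic groups is a classical
device for $B_3$. For faithfulness theorems about $B_3$ and similar groups in
characteristic zero, see Magnus and Peluso~\cite{MP}, Squier~\cite{Sq} and
Gobet~\cite{Go}. What we add is a choice of generators and coordinates in which
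one computation covers every case. No result of these papers is assumed.

\section{$\burau(4)\otimes\Z_p$ detects every periodic or reducible braid.}
We regard $B_n$ as the mapping class group of a disk with $n$ punctures, with
Artin generators $\sigma_1,\dots,\sigma_{n-1}$. It is torsion-free, and for
$n\ge3$ its center is generated by the full twist; see~\cite{KT}. The full
twist of $B_4$ is $\Delta^2=(\sigma_3\sigma_2\sigma_1)^4$. A 4-braid is
\emph{periodic} if it has a central positive power. It is \emph{reducible} if it
preserves, up to isotopy, a non-empty family of disjoint simple closed curves,
each enclosing two or three punctures. All other 4-braids are
\emph{pseudo-Anosov}, by the Nielsen--Thurston classification~\cite{FM}.

Fix an integer $p\ge2$, not necessarily prime. Put $\Z_p=\Z/p\Z$ and
$R=\Z_p[t,t^{-1}]$. With the conventions of~\cite{LS}, the representation
$\rho=\burau(4)\otimes\Z_p$ is the following right action on row vectors in
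$R^3$.
\begin{align*}
(f,g,h)*\sigma_1&=(g-tf,\ g,\ h)\\
(f,g,h)*\sigma_2&=(f,\ tf-tg+h,\ h)\\
(f,g,h)*\sigma_3&=(f,\ g,\ tg-th)
\end{align*}
Thus $(f,g,h)*\sigma_3\sigma_2\sigma_1=t\,(-h,\,f-h,\,g-h)$, and applying this
four times gives $\rho(\Delta^2)=t^4I$.

\begin{theorem}[Lee and Song]\label{thm:main}
For every $p\ge2$, the only periodic or reducible braid in the kernel of
$\rho\colon B_4\to GL_3(\Z_p[t,t^{-1}])$ is the identity. Hence every
non-trivial element of the kernel is pseudo-Anosov.
\end{theorem}

The two braids that we need are
$$s_1=\sigma_3\sigma_2^2\qquad\mbox{and}\qquad
s_2=\sigma_3\sigma_2\sigma_1^2\sigma_2 .$$

\begin{lemma}\label{lem:form}
Every periodic or reducible 4-braid has a positive power conjugate to
$\Delta^{2a}s^{2b}w$, where $a,b\in\Z$, $s\in\{s_1,s_2\}$, and either $w=1$ or
\begin{equation}\label{eq:word}
w=\sigma_3^{n_0}\,s\,\sigma_3^{n_1}\cdots s\,\sigma_3^{n_k}
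\qquad\mbox{with $k\ge0$ and all $n_i\ne0$.}
\end{equation}
\end{lemma}

\begin{proof}
A periodic braid has a power $\Delta^{2a}$. A reducible braid has a power that
is pure and preserves a single curve. After a conjugation, this is the round
curve $C_1$ around the last three punctures or the round curve $C_2$ around the
first two. So let $\beta$ be a pure braid preserving $C_j$, and put $s=s_j$.

Cutting the disk along $C_j$ gives the usual decomposition of $\beta$ into two
commuting pure braids (see for example~\cite{GW}). The interior braid lies in
the tube swept out by $C_j$, and in the exterior braid this tube counts as a
single strand. One of the two has three strands and the other has two.
Likewise, $\Delta^2$ is the product of the interior and exterior full twists.

Write $\tau_1,\tau_2$ for the Artin generators of $B_3$. The pure 3-braids are
generated by $\tau_1^2$, $\tau_2^2$ and $\tau_2\tau_1^2\tau_2^{-1}$, so they are
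words in $\tau_2$ and $\tau_2\tau_1^2$. The full twist is
$(\tau_2\tau_1^2)^2$. Both in the interior of $C_1$ and in the exterior of
$C_2$, the braid $\tau_2$ becomes $\sigma_3$ and $\tau_2\tau_1^2$ becomes $s$.
Therefore the 3-strand factor of $\beta$ is a word in $\sigma_3$ and $s$, and
the 3-strand full twist is $s^2$, which thus commutes with $\sigma_3$. The
2-strand factor is a power of the other full twist, $\Delta^2s^{-2}$.

Collecting the powers of $\Delta^2$ and $s^2$ on the left, we can now write
$$\beta=\Delta^{2a}s^{2b}\,\sigma_3^{n_0}\,s\,\sigma_3^{n_1}\cdots
s\,\sigma_3^{n_k}$$
with $n_i\ne0$ for $0<i<k$. If $k=0$, we are done. Otherwise, conjugation by a
large power of $\sigma_3$ makes $n_0$ and $n_k$ non-zero as well.
\end{proof}

The formulas for the action give
$$
\rho(\sigma_3)=\left(\begin{array}{c|cc}
1&0&0\\ \hline 0&1&t\\ 0&0&-t\end{array}\right),\quad
\rho(s_1)=\left(\begin{array}{c|cc}
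1&t-t^2&0\\ \hline 0&t&t\\ 0&t^2-t&-t\end{array}\right),\quad
\rho(s_2)=\left(\begin{array}{c|cc}
t&0&0\\ \hline 0&t&t\\ t^2-t&t^3-t&-t\end{array}\right).
$$
For $j\in\{1,2\}$, the lower right blocks of $\rho(\sigma_3)$ and $\rho(s_j)$ are
$$
Y=\begin{pmatrix}1&t\\0&-t\end{pmatrix}\qquad\mbox{and}\qquad
S=\begin{pmatrix}t&t\\t^{j+1}-t&-t\end{pmatrix},
\qquad\mbox{where } S^2=t^{j+2}I .
$$
Let $\deg f$ be the highest exponent of $t$ occurring in $f\in R$, with
$\deg0=-\infty$. Degrees add in any product in which one factor has leading
coefficient $\pm1$, even if $p$ is composite.

\begin{lemma}\label{lem:pingpong}
If $k\ge0$ and $n_0,\dots,n_k$ are non-zero integers, then
$W=Y^{n_0}SY^{n_1}\cdots SY^{n_k}$ is not a scalar matrix.
\end{lemma}

\begin{proof}
Divide the non-zero vectors $(g,h)\in R^2$ into the two sets
$$U=\{\deg g>\deg h\}\qquad\mbox{and}\qquad V=\{\deg g\le\deg h\}.$$

Let $(g,h)\in U$ and $n\ne0$. We have $(g,h)Y^n=(g,\ c_ng+(-t)^nh)$, where
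$$c_n=t-t^2+\dots\pm t^n\quad(n>0),\qquad
c_n=1-t^{-1}+\dots\pm t^{n+1}\quad(n<0).$$
Since
$$\deg(c_ng)=\max(n,0)+\deg g>n+\deg h,$$
the second coordinate has degree $\max(n,0)+\deg g\ge\deg g$. Hence
$UY^n\subset V$.

Let $(g,h)\in V$, so that $h\ne0$. We have $(g,h)S=(u+t^{j+1}h,\ u)$, where
$u=t(g-h)$. Since
$$\deg u\le1+\deg h<\deg(t^{j+1}h),$$
the first coordinate has the larger degree. Hence $VS\subset U$.

It follows that $W$ sends $(1,0)\in U$ into $V$, which contains no multiple of
$(1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta\in\ker\rho$ be periodic or reducible. The kernel is normal and $B_4$
is torsion-free, so it is enough to show that $\beta=1$ when
$\beta=\Delta^{2a}s^{2b}w$ is as in Lemma~\ref{lem:form}, with $s=s_j$.

The matrices $\rho(\Delta^2)$, $\rho(s)$ and $\rho(\sigma_3)$ are all block upper
triangular if $j=1$, and all block lower triangular if $j=2$. So the diagonal
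blocks of their products can be computed separately. If $w$ had the
form~\eqref{eq:word}, the lower right block of $\rho(\beta)$ would be
$t^{4a+(j+2)b}\,W$, which is not the identity by Lemma~\ref{lem:pingpong}.
Thus $w=1$, and the diagonal blocks of $\rho(\beta)$ are
$$t^{4a+(2j-2)b}\qquad\mbox{and}\qquad t^{4a+(j+2)b}\,I .$$
Both exponents vanish, and their difference is $(4-j)b$. Therefore $a=b=0$ and
$\beta=1$.
\end{proof}

\section{Faithfulness of $\burau(3)\otimes\Z_p$}
The faithfulness of $\burau(3)\otimes\Z_p$ is an ingredient of the proof
in~\cite{LS}, and Bharathram~\cite{Bh} has given a topological argument for it.
We did not need it above, but it can be read off from the case $j=1$.

Identify $B_3$ with $\langle\sigma_2,\sigma_3\rangle$. The lower right block of
$\rho$ on this subgroup is $\burau(3)\otimes\Z_p$. By the proof of
Lemma~\ref{lem:form}, any 3-braid has a positive power conjugate in $B_3$ to
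$s_1^{2b}w$, with $w=1$ or $w$ as in~\eqref{eq:word}. If the braid is in the
kernel, Lemma~\ref{lem:pingpong} forces $w=1$, and then $S^{2b}=t^{3b}I$ forces
$b=0$. The braid has finite order, so it is trivial.

\end{document}
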